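\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Defs}[Thm]{Definitions}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Cons}[Thm]{Construction}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\cK}{\mathscr{K}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cH}{\check{\mathrm H}}
\newcommand{\isoto}{\xrightarrow{\sim}}
\newcommand{\xto}{\xrightarrow}
\newcommand{\Dperf}{\mathrm{D}^{\mathrm{perf}}}
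\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Gluing over arbitrary coverings]{Gluing over arbitrary coverings\\ in tensor triangular geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the gluing problem for morphisms and for objects over any finite covering of the spectrum of a rigid tensor triangulated category by quasi-compact open subsets, without assuming a model. We apply this to Picard groups. We also show that gluing over four open subsets can fail on~$\bbP^3$, which answers a question of Balmer and Favi.
\end{abstract}

\maketitle
\tableofcontents

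\section*{Introduction}

A tensor triangulated category $\cK$, with suspension $T$, can be studied locally on its spectrum $\Spc(\cK)$, see~\cite{B05}. We assume that $\cK$ is rigid and idempotent complete, as are the perfect complexes over a scheme and the stable category of a finite group. Every quasi-compact open $U\subset\Spc(\cK)$ then carries a category $\cK(U)$ of the same kind. Consider a covering $\cU$ by such subsets,
$$\Spc(\cK)=U_1\cup\dots\cup U_n\,,\qquad n\geq2\,.$$
A \emph{gluing datum} $M$ consists of objects $M_i\in\cK(U_i)$ and of isomorphisms over the double intersections which satisfy the cocycle relation.

\smallbreak
\noindent\textbf{Question:} Which gluing data come from $\cK$, and in how many ways?
\smallbreak

Balmer and Favi~\cite{BF} treat $n=2$. They obtain Mayer-Vietoris sequences for morphisms and for Picard groups, and they show that every datum has a gluing, unique up to isomorphism. For $n=3$ they prove existence and suspect that uniqueness fails. For $n\geq4$ they leave existence open, except when $\Mor_{\cK(V)}(TM_i,M_i)$ vanishes for the quasi-compact open $V\subset U_i$; compare~\cite[3.2.4]{BBD}. Balmer~\cite{B10} later glued $\Gm$-cocycles over any covering when $\cK$ is $\bbZ/p$-linear, after inverting~$p$.

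More is known when $\cK$ is the homotopy category of a rigid stable symmetric monoidal $\infty$-category. Aoki, Barthel, Chedalavada, Schlank and Stevenson~\cite{ABCSS} prove that $U\mapsto\cK(U)$ then lifts to a sheaf of $\infty$-categories, and they deduce spectral sequences for morphisms and for Picard groups. Such arguments use higher homotopies, which Verdier's axioms do not provide, see~\cite{MSS}.

We show that no model is needed. For gluing data $M$ and $N$, let $\cH^p(M,N)$ be the \v Cech cohomology of $\cU$ with coefficients in the local morphisms from $M$ to $N$. It vanishes for $p\geq n$. Let $\bar a$ be the datum defined by an object $a\in\cK$.

\begin{Thm*}[\textbf{Mayer-Vietoris for $n$ open subsets}, see Thm.\,\ref{mor-thm}]
For $a,b\in\cK$ there is a natural convergent spectral sequence
$$E_2^{p,q}=\cH^p(\bar a,T^q\bar b)\ \Longrightarrow\ \Mor_\cK(a,T^{p+q}b)\,.$$
The abutment is filtered by the powers of the ideal of morphisms which vanish on every~$U_i$.
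\end{Thm*}

Our main result answers the Question.

\begin{Thm*}[\textbf{Gluing of $n$ objects}, see Thm.\,\ref{obj-thm}]
Every gluing datum $M$ determines a tower of sets
$$\{\text{gluings of }M\}/{\simeq}\ =A_{n-1}(M)\to\dots\to A_2(M)\to A_1(M)=\{*\}$$
and maps $o_r:A_r(M)\to\cH^{r+2}(T^rM,M)$. The image of $A_{r+1}(M)\to A_r(M)$ is $o_r^{-1}(0)$, and its non-empty fibers are the orbits of an action of $\cH^{r+1}(T^rM,M)$.
\end{Thm*}

For $n=2$ these are the two main theorems of~\cite{BF}. For $n=3$ the gluings form a torsor under $\cH^2(TM,M)$. For $n\geq4$ there are $n-3$ successive obstructions. The first one vanishes exactly when $M$ is a direct summand of some~$\bar a$ (Cor.\,\ref{summand-cor}). All of them occur in Algebraic Geometry, so three is the largest number of objects which can always be glued.

\begin{Thm*}[\textbf{Failure of gluing}, see Thm.\,\ref{fail-thm} and Prop.\,\ref{nonunique-prop}]
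For every $n\geq4$ there is a gluing datum of perfect complexes for the standard covering of $\bbP^{n-1}$ which can be glued over any $n-1$ of the open subsets, and whose last obstruction $o_{n-3}$ is non-zero. On $\bbP^{n-1}\times\bbP^1$ there is such a datum $M$ for which no perfect complex is even isomorphic to $M_i$ on each~$U_i$. For the standard covering of $\bbP^2$, a datum can have non-isomorphic gluings.
\end{Thm*}

The tower is also compatible with the tensor product. Let $\Pic(\cU)$ be the group of invertible gluing data. It sits in an exact sequence
\begin{equation}\label{picU-eq}
0\to\cH^1(\cU,\Gm)\to\Pic(\cU)\to\cH^0(\cU,\Pic)\to\cH^2(\cU,\Gm)\,.
\end{equation}

\begin{Thm*}[\textbf{Picard groups}, see Thm.\,\ref{pic-thm} and Cor.\,\ref{pic-cor}]
The kernel of $\Pic(\cK)\to\Pic(\cU)$ has a finite filtration whose quotients are subquotients of the groups $\cH^{r+1}(T^r\bar1,\bar1)$, $r\geq1$. The same holds for the cokernel, with the groups $\cH^{r+2}(T^r\bar1,\bar1)$.
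\end{Thm*}

Here we prove that $o_r$ is additive for $r\geq2$, but for $o_1$ we obtain additivity only on the graded pieces of a finite filtration. We do not address the extension to Brauer groups proposed in~\cite{BF}.

\smallbreak
Our constructions are patterned on the Adams spectral sequence of a projective class~\cite{Ch} and on the Postnikov systems of Benson, Krause and Schwede~\cite{BKS}, where the first obstruction also detects direct summands; see also \cite{Bie,MR}. Those theories need enough projectives or injectives. These are missing here, because the restrictions $\cK\to\cK(U_i)$ usually have no adjoints. We therefore work with all resolutions at once, as Buchsbaum~\cite{Bu} did for satellites. The role of the higher homotopies is played by chains of morphisms in $\cK$ whose local images are all equal to~$M$.

\section{Basics about coverings and gluing data}

\begin{Not}\label{basic-not}
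Throughout, $\cK$ is an essentially small, idempotent complete tensor triangulated category which is rigid (strongly closed, in the words of~\cite{BF}). The unit is $1$ and the dual of $a$ is $Da$. As usual, the isomorphisms $Ta\otimes b\cong T(a\otimes b)$ are natural and compatible with the unit and with associativity.

All open subsets $U\subset\Spc(\cK)$ below are quasi-compact. If $Z$ is the complement of $U$, then $\cK_Z$ consists of the objects supported in $Z$, and $\cK(U)$ is the idempotent completion of $\cK/\cK_Z$. We write $\Mor_U$ for morphisms in $\cK(U)$. A \emph{$U$-isomorphism} is a morphism of $\cK$ with cone in $\cK_Z$. We use the following facts from~\cite{B05,B07,BF}.
\begin{enumerate}
\item We have $\supp(a\otimes b)=\supp(a)\cap\supp(b)$, and only $0$ has empty support.
\item A thick $\otimes$-ideal is determined by its support, and $\cK_Z$ has support $Z$. Hence $\cK_{Y\cup Z}$ is the thick subcategory generated by $\cK_Y$ and $\cK_Z$.
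\item The category $\cK(U)$ satisfies our hypotheses, has spectrum $U$, and its restriction to $V\subset U$ is $\cK(V)$.
\end{enumerate}
We fix the covering $\cU=(U_1,\dots,U_n)$, with $n\geq2$. The word \emph{locally} means ``over each $U_i$'', and $\cI$ is the ideal of locally zero morphisms of $\cK$. By~(1), a morphism which is locally an isomorphism is an isomorphism.
\end{Not}

The next two lemmas are known in various forms, see \cite{Ro,B10,BIK}.

\begin{Lem}\label{nil-lem}
Every morphism $f:c\to d$ with $c\in\cK_Y$ and $d\in\cK_Z$ factors through an object of $\cK_{Y\cap Z}$. Consequently $\cI^n=0$.
\end{Lem}

\begin{proof}
Let $\eta:1\to d\otimes Dd$ be the coevaluation. Then $\eta\otimes d$ is a split monomorphism and $(\eta\otimes d)f$ factors through $d\otimes Dd\otimes c$. Hence so does $f$. Now let $f_1,\dots,f_n\in\cI$ be composable and let $Z_i$ be the complement of $U_i$. Since $f_i$ factors through $\cK_{Z_i}$, induction shows that $f_k\cdots f_1$ factors through $\cK_{Z_1\cap\dots\cap Z_k}$. This category is zero for $k=n$.
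\end{proof}

\begin{Lem}\label{colim-lem}
Let $U,V$ be open, $a\in\cK$ and $b\in\cK(V)$. Then $g\mapsto gs^{-1}$ induces an isomorphism
$$\colim_{s:\,a'\to a}\Mor_V(a',b)\isoto\Mor_{U\cap V}(a,b)\,,$$
where the filtered colimit runs over the $U$-isomorphisms $s$.
\end{Lem}

\begin{proof}
We may assume $b\in\cK$. Let $Z$ and $Y$ be the complements of $U$ and $V$. The colimit is a homological functor $F(b)$, which vanishes on $\cK_Y$. Its elements are represented by fractions $t^{-1}f$ with $f:a'\to b'$ and with $t:b\to b'$ a $V$-isomorphism.

Suppose $b\in\cK_Z$. By Lemma~\ref{nil-lem}, the fiber of $t$ factors through some $y\to b$ with $y\in\cK_{Y\cap Z}$. The cone $b\to b''$ of the latter is a $V$-isomorphism which factors through $t$, and $b''\in\cK_Z$. So we may assume $b'\in\cK_Z$. The fiber of $f$ is then a $U$-isomorphism which kills $f$. Thus $F$ vanishes on $\cK_Z$, hence on $\cK_{Y\cup Z}$, and $F$ inverts $U\cap V$-isomorphisms.

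Every morphism over $U\cap V$ is a fraction $t^{-1}f$ with $t$ such an isomorphism, which gives surjectivity. If an element $t^{-1}f$ of $F(b)$ vanishes over $U\cap V$, then $t'f=0$ for a $U\cap V$-isomorphism $t'$. So the element is killed by the isomorphism $F(t't)$.
\end{proof}

\begin{Defs}
A \emph{gluing datum} $M$ consists of objects $M_i\in\cK(U_i)$ and isomorphisms $\sigma_{ij}:M_j\isoto M_i$ over $U_i\cap U_j$ such that $\sigma_{ij}\sigma_{jk}=\sigma_{ik}$ over $U_i\cap U_j\cap U_k$. Morphisms are families of local morphisms which commute with the $\sigma_{ij}$. This defines an additive category $\cG$, with $T$, $\otimes$ and $D$ computed locally, and a functor $\cK\to\cG$, $a\mapsto\bar a$, whose kernel on morphisms is $\cI$. A \emph{gluing} of $M$ is an object $a\in\cK$ with an isomorphism $\bar a\isoto M$. Isomorphisms of gluings are required to respect the latter.

A morphism of $\cG$, or of $\cK$, is a \emph{local epi} (resp.\ a \emph{local mono}) if it is locally a \emph{split} epimorphism (resp.\ monomorphism). A sequence $0\to M'\to M\to M''\to0$ in $\cG$ is \emph{exact} if it is locally split exact. As the $\cK(U_i)$ are idempotent complete, local epis have kernels and local monos have cokernels in $\cG$, and these yield exact sequences.

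For $M,N\in\cG$, let $\cH^p(M,N)$ be the cohomology of the \v Cech complex
$$C^p(M,N)=\prod_{i_0<\dots<i_p}\Mor_{U_{i_0}\cap\dots\cap U_{i_p}}(M,N)\,,$$
in which the $M_i$, and the $N_i$, are identified by means of the $\sigma_{ij}$. We have $\cH^0=\Mor_\cG$. An exact sequence as above gives a short exact sequence of \v Cech complexes, hence a natural long exact sequence with connecting homomorphism $\partial:\cH^p(M',N)\to\cH^{p+1}(M'',N)$.
\end{Defs}

\begin{Rem}\label{split-rem}
Call $f:x\to y$ in $\cK$ \emph{locally split} if $\bar f=\iota\pi$ for a local epi $\pi$ and a local mono $\iota$ in $\cG$. A distinguished triangle $x\to y\to c\to Tx$ on $f$ is then locally a direct sum of trivial triangles. So all three of its morphisms are locally split, and it induces an exact sequence
$$0\to\Coker\iota\to\bar c\to T\Ker\pi\to0\,.$$
\end{Rem}

The following result replaces the existence of enough projectives.

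\begin{Prop}\label{efface-prop}
Let $a,b\in\cK$ and $N\in\cG$.
\begin{enumerate}
\item[(a)] There is a local epi $\bar x\to N$ with $x\in\cK$.
\item[(b)] For $p\geq1$, each class in $\cH^p(\bar a,N)$ is killed by some local epi $s:x\to a$ in~$\cK$.
\item[(c)] For each $\varphi:\bar a\to\bar b$ there are a local epi $s:x\to a$ and a morphism $f:x\to b$ in $\cK$ with $\varphi\bar s=\bar f$.
\item[(d)] For each $f\in\cI(a,b)$ there is a local epi $s:x\to a$ with $fs=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix $i$ and take colimits over the $U_i$-isomorphisms $a'\to a$. By Lemma~\ref{colim-lem}, $\colim C^\bullet(\bar a',N)$ is the \v Cech complex for the covering $(U_i\cap U_j)_j$ of $U_i$. This covering has $U_i$ itself as a member. Therefore
$$\colim\cH^0(\bar a',N)=\Mor_{U_i}(a,N_i)\qquad\text{and}\qquad\colim\cH^p(\bar a',N)=0\quad(p\geq1).$$
For $N=\bar b$ the first group is also $\colim\Mor_\cK(a',b)$. So the equations required in (b) and (c) can be solved with a $U_i$-isomorphism $s_i:x_i\to a$. The morphism $s=(s_i):\bigoplus_ix_i\to a$ also solves them, and it is a local epi.

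For (a), choose $a\in\cK$ with a split epimorphism $a\to N_i$ over $U_i$. The first formula gives a morphism $\bar x_i\to N$ which is a split epimorphism over $U_i$. Take the sum over $i$. For (d), take the fiber of~$f$.
\end{proof}

\bigbreak
\centerline{*\ *\ *}
\bigbreak

We shall use the same dimension shifting argument for morphisms and for objects.

\begin{Def}\label{res-def}
A \emph{resolution} of $M\in\cG$ is a finite or infinite list of exact sequences
$$0\to\Omega_{j+1}\to\bar P_j\to\Omega_j\to0\qquad(j=0,1,\dots)$$
with $\Omega_0=M$ and $P_j\in\cK$. A morphism of resolutions of $M$ consists of compatible morphisms $P'_j\to P_j$ in $\cK$ and $\Omega'_j\to\Omega_j$ in $\cG$, with the identity on $M$. Iterating $\partial$ gives natural homomorphisms
$$\partial^j:\cH^p(\Omega_j,N)\to\cH^{p+j}(M,N)\,.$$
A category equipped with a functor to resolutions of $M$ is \emph{flexible} if, for each object $R$, each $j$ and each local epi $s:P'\to P_j$ in $\cK$, there is a morphism $R'\to R$ whose $j$-th component is $s$. An assertion holds \emph{eventually} if it holds after pulling back along some morphism $R'\to R$.
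\end{Def}

\begin{Lem}\label{shift-lem}
In a flexible category the following hold for $p\geq0$.
\begin{enumerate}
\item[(a)] Every class in $\cH^{p+j}(M,N)$ is eventually in the image of $\partial^j$.
\item[(b)] Let $j\geq1$ and let $\xi\in\cH^p(\Omega_j,N)$ satisfy $\partial^j\xi=0$. Then $\xi$ eventually comes from $\cH^p(\bar P_{j-1},N)$. If $p\geq1$, then $\xi$ is eventually zero.
\end{enumerate}
\end{Lem}

\begin{proof}
By Proposition~\ref{efface-prop}\,(b), a class of positive degree on any $\bar P_k$ is eventually zero. We use induction on $j$. In (a), the class is eventually $\partial^{j-1}\xi$ with $\xi\in\cH^{p+1}(\Omega_{j-1},N)$. The image of $\xi$ on $\bar P_{j-1}$ is eventually zero, and then $\xi$ lies in the image of $\partial$. In (b), the class $\partial\xi$ has positive degree and is killed by $\partial^{j-1}$, so it is eventually zero. Then $\xi$ comes from a class on $\bar P_{j-1}$, which is eventually zero if $p\geq1$.
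\end{proof}

\section{Mayer-Vietoris for morphisms}\label{mor-sect}

\begin{Def}
A \emph{tower} over $a\in\cK$ is a sequence of distinguished triangles
$$a_{j+1}\xto{k_j}P_j\xto{p_j}a_j\xto{g_j}Ta_{j+1}\qquad(j\geq0)$$
with $a_0=a$ and $g_j\in\cI$. Equivalently, each $p_j$ is a local epi. A morphism of towers is a compatible family of morphisms of triangles which is the identity on $a$. A tower defines a resolution of $\bar a$, with $\Omega_j=\bar a_j$. Towers exist: take $a_j=0$ for $j\geq1$.
\end{Def}

\begin{Lem}\label{tower-lem}
The category of towers over $a$ is flexible, and any two towers receive morphisms from a common third one.
\end{Lem}

\begin{proof}
Any sequence of locally zero morphisms $g_j$ extends to a tower, and any family of morphisms commuting with the $g_j$ extends to a morphism of towers. Given a local epi $s:P'\to P_j$, complete $p_js$ to a triangle $a'_{j+1}\to P'\to a_j\to Ta'_{j+1}$ and complete $(s,\id)$ to a morphism of triangles by $u:a'_{j+1}\to a_{j+1}$. Use this as the $j$-th triangle, replace $g_{j+1}$ by $g_{j+1}u$, and keep the other $g_k$. This proves flexibility. Given two towers, use the objects $a_j\oplus a'_j$ for $j\geq1$, with $\binom{g_0}{g_0'}$ and $g_j\oplus g'_j$.
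\end{proof}

\begin{Thm}[Mayer-Vietoris for $n$ open subsets]\label{mor-thm}
For $a,b\in\cK$ there is a natural spectral sequence, with differentials $d_r$ of bidegree $(r,1-r)$, such that
$$E_2^{p,q}=\cH^p(\bar a,T^q\bar b)\qquad\text{and}\qquad E_n^{p,q}=E_\infty^{p,q}=\cI^p(a,T^{p+q}b)\,/\,\cI^{p+1}(a,T^{p+q}b)\,.$$
\end{Thm}

\begin{proof}
Extend each tower $R$ by $a_j=T^{-j}a$, $g_j=\id$ and $P_j=0$ for $j<0$. Applying $\Mor_\cK(-,T^qb)$ gives an exact couple. Its derived couple is contravariant in $R$ and has the terms
$$E^{j,q}(R)=H^j\Mor_\cK(P_\bullet,T^qb)\,,\qquad D^{j,q}(R)=\operatorname{Im}(g_j^*)\subset\Mor_\cK(a_j,T^qb)\,,$$
where $P_\bullet$ has differential $k_jp_{j+1}$. We shall pass to the colimit over~$R$.

\medbreak
\noindent\textit{The $E$-term.} Let $f:P_j\to T^qb$ be a cocycle. Then $\bar f\,\bar k_j=0$, so $\bar f=\varphi\bar p_j$ for a unique $\varphi:\bar a_j\to T^q\bar b$. Put $\theta(f)=\partial^j\varphi$. If $f$ is a coboundary, then $\varphi$ extends to $\bar P_{j-1}$ and $\partial\varphi=0$. So we have a homomorphism
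$$\theta:E^{j,q}(R)\to\cH^j(\bar a,T^q\bar b)\,,$$
compatible with morphisms of towers.

Every class is eventually in the image of $\theta$. Indeed, it is eventually of the form $\partial^j\varphi$ by Lemma~\ref{shift-lem}\,(a). By Proposition~\ref{efface-prop}\,(c), eventually $\varphi\bar p_j=\bar f$. The morphism $fk_jp_{j+1}$ is then locally zero, hence eventually zero by Proposition~\ref{efface-prop}\,(d).

Every element $[f]$ of $\Ker\theta$ is eventually zero. Indeed, for $j=0$ the morphism $f$ is locally zero. For $j\geq1$, Lemma~\ref{shift-lem}\,(b) and Proposition~\ref{efface-prop}\,(c) show that eventually $\varphi=\bar h\,\bar k_{j-1}$ with $h:P_{j-1}\to T^qb$. Subtracting the coboundary of $h$ makes $f$ locally zero. In both cases Proposition~\ref{efface-prop}\,(d) applies.

\medbreak
\noindent\textit{Parallel morphisms.} Let $u,v:R'\to R$. We claim that $u^*\xi$ and $v^*\xi$ are eventually equal, for every $\xi$ in $E^{j,q}(R)$ or $D^{j,q}(R)$. For $E$, they have the same image under $\theta$, and we have just seen that this suffices. For $D$, put $e_j=u_j-v_j:a'_j\to a_j$. It is enough to show that $g_je_j$ is eventually zero. This is clear for $j\leq0$. Suppose $g_je_j=0$. Then $T(e_{j+1})g'_j=0$, so $e_{j+1}=hk'_j$ for some $h:P'_j\to a_{j+1}$. The morphism $g_{j+1}h$ is locally zero, so it is killed by a local epi $s:P''\to P'_j$. Let $w:R''\to R'$ have $j$-th component $s$. Then
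$$g_{j+1}e_{j+1}w_{j+1}=g_{j+1}hk'_jw_{j+1}=g_{j+1}hs\,k''_j=0\,.$$
The claim follows by induction on $j$.

\medbreak
\noindent\textit{The colimit.} By this claim and Lemma~\ref{tower-lem}, the colimits of the groups $D^{j,q}(R)$ and $E^{j,q}(R)$ are computed like filtered ones. Every element comes from some tower, and two elements are equal if and only if they agree on some third tower. Hence the colimit is an exact couple, and $\theta$ identifies its $E$-term with $\cH^j(\bar a,T^q\bar b)$.

For $j<0$ we have $D^{j,q}=\Mor_\cK(a,T^{j+q}b)$. For $j\geq0$ the composite $D^{j+n,q-n}\to D^{j,q}$ vanishes, since $\cI^n=0$. So the spectral sequence converges to $\Mor_\cK(a,T^*b)$. The $p$-th step of the filtration consists of the morphisms which factor through $a\to Ta_1\to\dots\to T^pa_p$ for some tower, and this is $\cI^p$. We have $E_n=E_\infty$ because $E_2$ lies in the columns $0\leq p<n$.

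Naturality in $b$ is clear. Given $f:a'\to a$, replacing $g_0$ by $g_0f$ turns a tower over $a$ into one over $a'$ which maps to it. The claim on parallel morphisms holds equally for morphisms over $f$, so this induces a morphism of the colimit couples.
\end{proof}

\begin{Rem}
For $n=2$ the theorem gives exact sequences
$$0\to\cH^1(\bar a,T^{q-1}\bar b)\to\Mor_\cK(a,T^qb)\to\cH^0(\bar a,T^q\bar b)\to0\,,$$
which splice into a Mayer-Vietoris sequence as in~\cite{BF}. In general, a compatible family of local morphisms comes from $\cK$ if and only if it is a permanent cycle. In particular this decides whether two gluings are isomorphic.
\end{Rem}

\section{Gluing objects}\label{obj-sect}

\begin{Defs}\label{app-def}
Let $M\in\cG$ and $r\geq1$. An \emph{$r$-approximation} $x$ of $M$ is a chain
$$x_0\xto{f_1}x_1\xto{f_2}\cdots\xto{f_r}x_r$$
in $\cK$, with local epis $\pi_j:\bar x_j\to M$ for $0\leq j<r$ and local monos $\iota_j:M\to\bar x_j$ for $0<j\leq r$, such that
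$$\bar f_j=\iota_j\pi_{j-1}\quad(0<j\leq r)\qquad\text{and}\qquad\pi_j\iota_j=\id_M\quad(0<j<r)\,.$$
A gluing $(a,\alpha)$ defines the \emph{constant} approximation, with $x_j=a$, $f_j=\id$ and $\pi_j=\alpha$.

Let $y$ be an $r$-approximation of $N$. A \emph{morphism $u:x\to y$ over $\mu:M\to N$} is a family $u_j:x_j\to y_j$ which commutes with the $f_j$ and satisfies $\pi_j\bar u_j=\mu\pi_j$. It follows that $\bar u_j\iota_j=\iota_j\mu$. Unless $\mu$ is mentioned, it is the identity. A \emph{refinement} is a morphism all of whose components are local epis. Two approximations of $M$ are \emph{equivalent} if there are refinements from a third one to both.
\end{Defs}

\begin{Lem}\label{equiv-lem}
Any two refinements $x'\xto{u'}x\xleftarrow{u''}x''$ can be completed to a commutative square of refinements. Hence equivalence is transitive. Moreover, the source and the target of any morphism $u:x\to y$ are equivalent.
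\end{Lem}

\begin{proof}
Let $z_j$ be the fiber of the local epi $(u'_j,-u''_j):x'_j\oplus x''_j\to x_j$. Then $\bar z_j$ is the fiber product of $\bar x'_j$ and $\bar x''_j$ over $\bar x_j$, and both projections are local epis. Choose $f_j:z_{j-1}\to z_j$ so as to complete a morphism of triangles. Let $\pi_j$ be the composite $\bar z_j\to\bar x_j\to M$ and let $\iota_j=(\iota'_j,\iota''_j)$. The identity $\bar f_j=\iota_j\pi_{j-1}$ holds because it does so after the monomorphism $\bar z_j\to\bar x'_j\oplus\bar x''_j$. This gives the square.

For the last assertion, let $t_j:w_j\to y_j$ be the fiber of $f_{j+1}$ for $j<r$, and let $t_r=\id_{y_r}$. Put $z_j=x_j\oplus w_j$, and extend the structure morphisms of $x$ by zero. The projection $z\to x$ is a refinement. For $j<r$, the morphism $\bar t_j$ is a local epi onto $\Ker\pi_j$, while $\pi_j\bar u_j$ is a local epi onto $M$. So $(u,t):z\to y$ is a refinement too.
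\end{proof}

We write $A_r(M)$ for the set of equivalence classes of $r$-approximations. Forgetting the last object defines a map $A_{r+1}(M)\to A_r(M)$.

\begin{Lem}\label{extend-lem}
Let $x$ be an $r$-approximation and let $\pi:\bar x_r\to M$ be a retraction of $\iota_r$. Then $x$ extends to an $(r+1)$-approximation with $\pi_r=\pi$. Its class $[x,\pi]$ does not depend on the extension. For every morphism $u:x'\to x$ we have $[x',\pi\bar u_r]=[x,\pi]$.

The same holds for $r=0$, where $x$ is an object, and $\pi$ and $\pi\bar u_0$ are local epis.
\end{Lem}

\begin{proof}
By Proposition~\ref{efface-prop}\,(a) and (c), there is $g:w\to x_r$ in $\cK$ such that $\bar g$ is a local epi onto $\Ker\pi$. Let $f_{r+1}:x_r\to x_{r+1}$ be the cone of $g$. By Remark~\ref{split-rem}, $\bar f_{r+1}=\iota_{r+1}\pi$ for a local mono $\iota_{r+1}$. Two extensions, by $x_{r+1}$ and by $x'_{r+1}$, are both refined by the extension $x_r\to x_{r+1}\oplus x'_{r+1}$. Finally, $f_{r+1}u_r$ defines an extension of $x'$ which maps to that of $x$, and Lemma~\ref{equiv-lem} applies.
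\end{proof}

\begin{Cons}\label{o-cons}
Let $x$ be an $r$-approximation of $M$. Put $Q_0=\Ker\pi_0$ and $Q_j=Q_j(x)=\Coker\iota_j$ for $j\geq1$. For $0<j<r$ we identify $Q_j$ with $\Ker\pi_j$. Put $c_0=x_0$ and choose distinguished triangles $x_{j-1}\xto{f_j}x_j\xto{q_j}c_j\to Tx_{j-1}$. By Remark~\ref{split-rem} we have exact sequences
$$0\to Q_0\to\bar c_0\to M\to0\,,\qquad0\to Q_j\to\bar c_j\to TQ_{j-1}\to0\quad(1\leq j\leq r)\,.$$
Applying $T^{r-j}$ to the $j$-th one yields a resolution of $T^rM$, hence homomorphisms
$$\Delta_x=\partial^{r+1}:\ \cH^p(Q_r,N)\to\cH^{p+r+1}(T^rM,N)\,.$$
A morphism of approximations, over any $\mu$, extends to the triangles and hence to these exact sequences. So $\Delta_x$ is independent of the triangles and natural in~$x$.

Let $\epsilon(x)=\partial(\id_M)\in\cH^1(Q_r,M)$ be the class of $0\to M\to\bar x_r\to Q_r\to0$. It vanishes if and only if $\iota_r$ has a retraction in $\cG$. Define
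$$o_r(x)=\Delta_x\,\epsilon(x)\ \in\ \cH^{r+2}(T^rM,M)\,.$$
By naturality, this depends only on the class of $x$ in $A_r(M)$.
\end{Cons}

\begin{Lem}\label{flex-lem}
The category of $r$-approximations of $M$ and refinements, with chosen triangles and morphisms of triangles, is flexible.
\end{Lem}

\begin{proof}
Let $s:c'\to c_j$ be a local epi. We change only the object $x_j$. If $j=0$, put $x'_0=c'$ and $u=s$. If $j\geq1$, complete $c'\to c_j\to Tx_{j-1}$ to a triangle $x_{j-1}\xto{f'}x'_j\to c'\to Tx_{j-1}$, and choose a morphism of triangles $(\id,u,s)$. The four lemma, applied to $\Mor_{U_i}(x_j,-)$, shows that $u$ is a local epi. The morphism $c'\to Tx_{j-1}$ is locally split with image $T\Ker\pi_{j-1}$. So $\bar f'=\iota'\pi_{j-1}$ for a local mono $\iota'$, and $\bar u\iota'=\iota_j$. In both cases, if $j<r$, replace $f_{j+1}$ by $f_{j+1}u$ and $\pi_j$ by $\pi_j\bar u$.
\end{proof}

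The next lemma extracts a gluing from a long approximation.

\begin{Lem}\label{long-lem}
Let $x$ be an $r$-approximation of $M$ with $r\geq4n+1$, and put $m=2n+1$. There are a gluing $(a,\alpha)$ of $M$ and a morphism $t:a\to x_m$ with $\bar t=\iota_m\alpha$.
\end{Lem}

\begin{proof}
For $0\leq j\leq2n$, let $F_j:x_j\to x_{j+m}$ be the composite of the $f$'s, so that $\bar F_j=\iota_{j+m}\pi_j$. Let $h_j:x_{j+m}\to y_j$ be its cone. Complete $(f_j,f_{j+m})$ to a morphism of triangles by $g_j:y_{j-1}\to y_j$. We have exact sequences
$$0\to\Coker\iota_{j+m}\to\bar y_j\to T\Ker\pi_j\to0\,,$$
and the $\bar g_j$ induce zero on both outer terms. So $g_{j+1}g_j\in\cI$, and $g_{2n}\cdots g_1=0$ by Lemma~\ref{nil-lem}.

Let $G:x_m\to x_{m+2n}$ be the composite of the $f$'s. Then $h_{2n}G=g_{2n}\cdots g_1h_0=0$, so $G=F_{2n}v$ for some $v:x_m\to x_{2n}$. In $\cG$ this reads $\iota_{m+2n}\pi_m=\iota_{m+2n}\pi_{2n}\bar v$, whence $\pi_m=\pi_{2n}\bar v$. The endomorphism $e=f_mv$ of $x_m$ therefore satisfies $\bar e=\iota_m\pi_m$, which is idempotent. As $\cI$ is nilpotent, we can make $e$ idempotent without changing $\bar e$. Let $t:a\to x_m$ be the image of $e$ and put $\alpha=\pi_m\bar t$.
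\end{proof}

\begin{Thm}[Gluing of $n$ objects]\label{obj-thm}
Let $M$ be a gluing datum and let $r\geq1$.
\begin{enumerate}
\item[(a)] The set $A_1(M)$ has exactly one element.
\item[(b)] A class $\xi\in A_r(M)$ lifts to $A_{r+1}(M)$ if and only if $o_r(\xi)=0$.
\item[(c)] The group $\cH^{r+1}(T^rM,M)$ acts on $A_{r+1}(M)$, and its orbits are the non-empty fibers of $A_{r+1}(M)\to A_r(M)$. For $r=1$ the action is free.
\item[(d)] For $r\geq n-1$, constant approximations give a bijection from the set of isomorphism classes of gluings of $M$ onto $A_r(M)$.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) By Proposition~\ref{efface-prop}\,(a) there is a local epi $\pi:\bar x_0\to M$, hence a class $[x_0,\pi]\in A_1(M)$. Every class has this form, and Lemma~\ref{extend-lem} gives
$$[x_0,\pi]=[x_0\oplus x'_0,(\pi,\pi')]=[x'_0,\pi']\,.$$

(b) If $x$ extends, then $\epsilon(x)=0$. Conversely, if $o_r(x)=0$, then $\epsilon$ vanishes on a refinement of $x$ by Lemmas~\ref{shift-lem}\,(b) and~\ref{flex-lem}. This refinement extends by Lemma~\ref{extend-lem}.

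\smallbreak
(c) We view morphisms $\varphi:Q_r\to M$ as morphisms $\bar x_r\to M$ with $\varphi\iota_r=0$. They act simply transitively on the retractions $\pi$ of $\iota_r$, by addition.

\textit{Claim}: If $\Delta_x\varphi=0$, then $[x,\pi+\varphi]=[x,\pi]$.

By Lemma~\ref{shift-lem}\,(b) we may refine $x$ so that $\varphi=\psi\bar q_r$ with $\psi:\bar c_r\to M$. By Proposition~\ref{efface-prop}\,(c) there are a local epi $s:c'\to c_r$ and $g:c'\to x_r$ with $\iota_r\psi\bar s=\bar g$. Let $u:x'\to x$ be a refinement inducing $s$, so that $sq'_r=q_ru_r$. Replacing $u_r$ by $v_r=u_r+gq'_r$ gives a second morphism $v:x'\to x$, because $q'_rf'_r=0$. We have
$$\pi\bar v_r=\pi\bar u_r+\psi\bar s\,\bar q'_r=(\pi+\varphi)\bar u_r\,.$$
The Claim now follows from Lemma~\ref{extend-lem}, applied to $u$ and to $v$.

Let $\eta\in\cH^{r+1}(T^rM,M)$ and let $(x,\pi)$ be given. By Lemma~\ref{shift-lem}\,(a) there are a refinement $u:x'\to x$ and $\varphi:Q_r(x')\to M$ with $\Delta_{x'}\varphi=\eta$. Put
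$$\eta\cdot[x,\pi]=[x',\pi\bar u_r+\varphi]\,.$$
Two choices of $(u,\varphi)$ can be compared on a commutative square of refinements (Lemma~\ref{equiv-lem}), and there the Claim shows that they give the same class. A choice made for a refinement of $(x,\pi)$ is also a choice for $(x,\pi)$, so the result depends only on $[x,\pi]$. This is an action because $\Delta$ is additive, and it preserves the fibers. Two elements of one fiber can be written as $[x,\pi]$ and $[x,\pi']$ with the same $x$, by passing to a common refinement. Then $\Delta_x(\pi'-\pi)$ sends the first to the second.

Let $r=1$ and suppose $[x,\pi]=[x,\pi+\varphi]$. There are refinements $u,v:z\to x$ with $\pi\bar u_1=(\pi+\varphi)\bar v_1$. The morphism $(u_1-v_1)f_1$ is locally zero. After refining $z_0$ it is zero, and $u_1-v_1$ factors through $q_1$. Then $\varphi\bar v_1=\pi(\bar u_1-\bar v_1)$ factors through $\bar q_1$, so $\Delta_x\varphi=\Delta_z(\varphi\bar v_1)=0$. Hence the action is free.

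\smallbreak
(d) Since $\cH^p=0$ for $p\geq n$, parts (b) and (c) show that $A_{k+1}(M)\to A_k(M)$ is bijective for all $k\geq n-1$. So any class in $A_r(M)$ is the truncation of a $(4n+1+r)$-approximation $x$. Take $a$ and $t$ as in Lemma~\ref{long-lem}. Composing with the $f$'s gives morphisms of $r$-approximations
$$(x_0\to\dots\to x_r)\longrightarrow(x_m\to\dots\to x_{m+r})\longleftarrow(a=\dots=a)\,.$$
By Lemma~\ref{equiv-lem}, this proves surjectivity.

Suppose that two gluings $b$ and $b'$ have the same class in $A_r(M)$. They then have the same class in $A_{4n+1}(M)$. Let $x$ be a common refinement of the two constant $(4n+1)$-approximations, and take $a$ and $t$ as in Lemma~\ref{long-lem}. The composites $a\to x_m\to b$ and $a\to x_m\to b'$ respect the identifications with $M$. They are local isomorphisms, hence isomorphisms of gluings.
\end{proof}

By (a) there is a canonical first obstruction $o_1(M)\in\cH^3(TM,M)$.

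\begin{Cor}\label{summand-cor}
We have $o_1(M)=0$ if and only if $M$ is a direct summand of $\bar a$ for some $a\in\cK$.
\end{Cor}

\begin{proof}
A $2$-approximation exhibits $M$ as a summand of $\bar x_1$. Conversely, let $\iota:M\to\bar a$ have a retraction $\pi$. Choose a local epi $s:x_0\to a$ with $\iota\pi\bar s=\bar f$. Then $f:x_0\to a$ is a $1$-approximation with $\epsilon=0$.
\end{proof}

The following cases of Theorem~\ref{obj-thm} are worth recording.

\begin{Cor}
Let $M$ be a gluing datum.
\begin{enumerate}
\item[(a)] For $n=3$, the isomorphism classes of gluings form a torsor under $\cH^2(TM,M)$.
\item[(b)] For $n=4$, a gluing exists if and only if $o_1(M)=0$.
\item[(c)] If $\cH^{r+2}(T^rM,M)=0$ for $1\leq r\leq n-3$, a gluing exists. If $\cH^{r+1}(T^rM,M)=0$ for $1\leq r\leq n-2$, any two gluings are isomorphic.\qed
\end{enumerate}
\end{Cor}

\begin{Rem}
So far the tensor product has served only to produce the subcategories $\cK_Z$ and to prove Lemma~\ref{nil-lem}. Take any essentially small, idempotent complete triangulated category, with a family of thick subcategories which is closed under finite intersections and joins and has the factorization property of that lemma. Then Theorems~\ref{mor-thm} and~\ref{obj-thm} hold, with the same proofs, for any $n$ members of the family whose intersection is zero.
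\end{Rem}

\section{Picard groups}

Let $x$ and $y$ be $r$-approximations of $M$ and $N$. The objects $x_j\otimes y_j$ form an $r$-approximation $x\otimes y$ of $M\otimes N$. This respects refinements, so it defines an associative and commutative pairing $A_r(M)\times A_r(N)\to A_r(M\otimes N)$. For a \v Cech class $\eta$, we denote by $\eta\otimes N$ its tensor product with $\id_N$. We denote by $N\otimes\eta$ the transport of $\eta\otimes N$ along the symmetry.

We assume none of May's compatibility axioms~\cite{May}, so we have no description of the cone of $f_j\otimes f_j$. The next lemma avoids the need for one.

\begin{Lem}\label{tensor-lem}
Let $\pr_1:Q_r(x\otimes y)\to Q_r(x)\otimes\bar y_r$ be the projection. Suppose that $\alpha\in\cH^p(Q_r(x)\otimes\bar y_r,\,M'\otimes N)$ restricts along $\id\otimes\iota_r$ to $\beta\otimes N$, where $\beta\in\cH^p(Q_r(x),M')$. Then
$$\Delta_{x\otimes y}(\pr_1^*\alpha)=\Delta_x(\beta)\otimes N\,.$$
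\end{Lem}

\begin{proof}
The objects $x_j\otimes y_r$ form an approximation $x\otimes y_r$ of $M\otimes\bar y_r$. Since $-\otimes y_r$ is exact, its exact sequences (Construction~\ref{o-cons}) are those of $x$ tensored with $\bar y_r$. They receive two morphisms over $\id\otimes\iota_r:M\otimes N\to M\otimes\bar y_r$. The first comes from the sequences of $x\otimes y$, through the composites $y_j\to y_r$, and it is $\pr_1$ on $Q_r$. The second comes from the sequences of $x$ tensored with $N$, through $\id\otimes\iota_r$. By naturality of $\partial$, both sides of the formula equal $(\id\otimes\iota_r)^*\Delta_{x\otimes y_r}(\alpha)$.
\end{proof}

\begin{Prop}\label{leibniz-prop}
Let $M,N\in\cG$ and $r\geq1$.
\begin{enumerate}
\item[(a)] For $\xi\in A_{r+1}(M)$, $\zeta\in A_{r+1}(N)$ and $\eta\in\cH^{r+1}(T^rM,M)$ we have
$$(\eta\cdot\xi)\otimes\zeta=(\eta\otimes N)\cdot(\xi\otimes\zeta)\,.$$
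\item[(b)] Assume that $r\geq2$, or that $r=1$ and $o_1(M)$ vanishes in the \v Cech cohomology of the subfamily $(U_1,\dots,U_{n-1})$. For $\xi\in A_r(M)$ and $\zeta\in A_r(N)$ we have
$$o_r(\xi\otimes\zeta)=o_r(\xi)\otimes N+M\otimes o_r(\zeta)\,.$$
\end{enumerate}
\end{Prop}

\begin{proof}
(a) Write $\xi=[x,\pi]$, $\eta=\Delta_x\varphi$ and $\zeta=[y,\pi']$. The left-hand side is $[x\otimes y,\ \pi\otimes\pi'+\varphi\otimes\pi']$. Apply Lemma~\ref{tensor-lem} to $\alpha=\varphi\otimes\pi'$.

(b) Let $x$ and $y$ represent $\xi$ and $\zeta$, and put $z=x\otimes y$. Apply the first $r-1$ connecting homomorphisms to $\epsilon(x)$ and desuspend. This gives a class
$$\beta(x)\in\cH^r(Q_1(x),T^{1-r}M)\,,$$
which the homomorphism $\Delta$ of the $1$-approximation $x_0\to x_1$ sends to $T^{1-r}o_r(x)$.

The restriction of $\beta(z)$ to $Q_1(x)\otimes N\subset Q_1(z)$ is $\beta(x)\otimes N$. For $r=1$, this is naturality of $\partial(\id)$ for the inclusion $\bar x_1\otimes N\to\bar z_1$. For $r\geq2$, use the morphism $(x_j\otimes y_1)_{j\geq1}\to(z_j)_{j\geq1}$ of $(r-1)$-approximations over $\id\otimes\pi_1$. It shows that $\beta(z)$ restricts to $\beta(x)\otimes\pi_1$ on $Q_1(x)\otimes\bar y_1$, and we restrict further along $\id\otimes\iota_1$. By symmetry, $\beta(z)$ restricts to $M\otimes\beta(y)$ on $M\otimes Q_1(y)$.

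Consider the projections
$$(\pr_1,\pr_2):\ Q_1(z)\to\big(Q_1(x)\otimes\bar y_1\big)\oplus\big(\bar x_1\otimes Q_1(y)\big)\,.$$
It suffices to write $\beta(z)=\pr_1^*\alpha+\pr_2^*\alpha'$. Indeed, $\pr_2$ kills $Q_1(x)\otimes N$, so $\alpha$ then restricts to $\beta(x)\otimes N$, and symmetrically for $\alpha'$. Lemma~\ref{tensor-lem}, applied to the truncations of length one, then gives the formula.

For $r\geq2$ we have $\bar x_1=M\oplus Q_1(x)$ and $\bar y_1=N\oplus Q_1(y)$. So $(\pr_1,\pr_2)$ is a split monomorphism and we are done.

For $r=1$ we use the product of cochains $(c\cup c')_{i_0\dots i_{p+q}}=c_{i_0\dots i_p}\otimes c'_{i_p\dots i_{p+q}}$. By hypothesis, $o_1(M)$ has a representative which vanishes on all tuples not ending with $n$. Hence $o_1(M)\cup\epsilon(y)=0$. By duality, $-\cup\epsilon(y)$ is a natural transformation
$$\cH^p(-,M)\to\cH^{p+1}(-,\,M\otimes N\otimes DQ_1(y))\,,$$
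and it commutes with $\partial$. By Lemma~\ref{shift-lem}\,(b) we can therefore refine $x$ so that $\epsilon(x)\cup\epsilon(y)=0$. Choose local retractions $\rho\in C^0(\bar x_1,M)$ and $\tau\in C^0(\bar y_1,N)$ of the two morphisms $\iota_1$. Then $d\rho$, $d\tau$ and $d(\rho\cup\tau)$ represent $\epsilon(x)$, $\epsilon(y)$ and $\epsilon(z)=\beta(z)$. So $d\rho\cup d\tau=dw$ for a $1$-cochain $w$ on $Q_1(x)\otimes Q_1(y)$, and
$$d(\rho\cup\tau)=(d\rho\cup\tau+w)+(\rho\cup d\tau-w)\,.$$
The two summands are cocycles on $Q_1(x)\otimes\bar y_1$ and on $\bar x_1\otimes Q_1(y)$, as required.
\end{proof}

\begin{Def}
Let $\Pic_r$ be the commutative monoid of isomorphism classes of pairs $(L,\xi)$, where $L\in\cG$ is invertible and $\xi\in A_r(L)$. Put $H^p_r=\cH^p(T^r\bar1,\bar1)$. For $L$ invertible, $-\otimes L$ identifies $H^p_r$ with $\cH^p(T^rL,L)$. So we have maps $o_r:\Pic_r\to H^{r+2}_r$. Let $\delta_r:H^{r+1}_r\to\Pic_{r+1}$ be given by the action on the unit.
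\end{Def}

By Theorem~\ref{obj-thm}\,(a), $\Pic_1$ is the group $\Pic(\cU)$ of invertible gluing data. Write $\Gm(U)$ for the automorphism group of $1\in\cK(U)$. It is also the automorphism group of any invertible object of $\cK(U)$. The exact sequence~\eqref{picU-eq} is then immediate: its last map sends a family of invertible objects which are isomorphic on double intersections to the failure of the cocycle relation.

\begin{Thm}\label{pic-thm}
The $\Pic_r$ form a tower of abelian groups
$$\Pic(\cK)\cong\Pic_{n-1}\to\dots\to\Pic_2\to\Pic_1=\Pic(\cU)\,,$$
and for each $r\geq1$ there is an exact sequence
$$H^{r+1}_r\xto{\ \delta_r\ }\Pic_{r+1}\longrightarrow\Pic_r\xto{\ o_r\ }H^{r+2}_r\,.$$
All these maps are homomorphisms, except possibly $o_1$. Let $F_k\subset H^3_1$ be the kernel of restriction to $(U_1,\dots,U_k)$. Then the $G_k=o_1^{-1}(F_k)$ are subgroups of $\Pic_1$, and $o_1$ induces injective homomorphisms $G_{k-1}/G_k\to F_{k-1}/F_k$ for $2\leq k\leq n$.
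\end{Thm}

\begin{proof}
An object $a$ is invertible if and only if the evaluation $Da\otimes a\to1$ is an isomorphism, which is a local condition. So Theorem~\ref{obj-thm}\,(d) gives $\Pic(\cK)\cong\Pic_{n-1}$. By Proposition~\ref{leibniz-prop}\,(a), multiplication by $\delta_r(\eta)$ is the action of $\eta$. Hence $\delta_r$ is a homomorphism, and the non-empty fibers of $\Pic_{r+1}\to\Pic_r$ are the cosets of its image. Exactness at $\Pic_r$ is Theorem~\ref{obj-thm}\,(b). For $r\geq2$, the map $o_r$ is a homomorphism by Proposition~\ref{leibniz-prop}\,(b).

The image of $\Pic_2$ in $\Pic_1$ is a subgroup, because the condition in Corollary~\ref{summand-cor} is stable under $\otimes$ and $D$. Given the description of the fibers, $\Pic_2$ is a group. For $r\geq2$ the image of $\Pic_{r+1}$ is $\Ker o_r$, so all the $\Pic_r$ are groups by induction.

Finally, $o_1$ commutes with restriction to $\cK(U_1\cup\dots\cup U_k)$, covered by $U_1,\dots,U_k$. In that category, Corollary~\ref{summand-cor} shows that $G_k$ is a subgroup, and Proposition~\ref{leibniz-prop}\,(b) shows that $o_1:G_{k-1}\to F_{k-1}/F_k$ is a homomorphism. Its kernel is~$G_k$.
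\end{proof}

Since $G_1=\Pic_1$ and $G_n$ is the image of $\Pic_2$, we obtain the following.

\begin{Cor}\label{pic-cor}
The kernel, resp.\ the cokernel, of $\Pic(\cK)\to\Pic(\cU)$ has a finite filtration whose quotients are subquotients of the groups $H^{r+1}_r$, resp.\ $H^{r+2}_r$, for $r\geq1$.\qed
\end{Cor}

\begin{Rem}
Suppose that these groups vanish after tensoring with a subring $\Lambda\subset\mathbb{Q}$. Then $\Pic(\cK)\otimes\Lambda\cong\Pic(\cU)\otimes\Lambda$, and this group contains $\cH^1(\cU,\Gm)\otimes\Lambda$. For $\cK$ linear over $\bbZ/p$ and $\Lambda=\bbZ[1/p]$, this gives an injection as in~\cite{B10}. We do not know whether $o_1$ is additive on all of $\Pic(\cU)$ for every~$\cK$.
\end{Rem}

\section{Counter-examples}

We work over any field. For a smooth variety $X$ and $\cK=\Dperf(X)$, we have $\Spc(\cK)\cong X$ and $\cK(U)\cong\Dperf(U)$, by~\cite{B05,TT}. The following construction is a higher-dimensional form of the Cayley-Bacharach obstruction to Serre's construction of vector bundles, see~\cite{GH}.

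\begin{Cons}\label{ex-cons}
Let $d\geq3$ and let $P\subset\bbP^d$ be a rational point or a line. Put $X=\bbP^d\times P$, covered by the $n=d+1$ products $U_i$ of a standard affine chart with $P$. Let $Y\subset X$ be the graph of the inclusion of $P$, with ideal sheaf $\cJ$. Write $\cO(m)$ for the pull-back of $\cO_{\bbP^d}(m)$ and put $\omega=\cO(-d-1)$.

The normal bundle of $Y$ has rank $d$ and determinant $\cO_Y(d+1)$. So
$$R\mathcal{H}om(\cO_Y,\cO(m))\simeq T^{-d}\cO_Y(m+d+1)\,.$$
For $V\subset X$ open, this gives exact sequences
\begin{equation}\label{ext-eq}
H^q(V,\omega)\to\Ext^q_V(\cJ,\omega)\to H^{q+1-d}(V\cap Y,\cO_Y)\to H^{q+1}(V,\omega)\,.
\end{equation}
Let $V$ be an intersection of some of the $U_i$. It is the product of an affine scheme with $P$, and $\omega$ is trivial on it. So $H^q(V,\omega)=0$ for $q>0$, and therefore
$$\Ext^{d-1}_V(\cJ,\omega)\cong H^0(V\cap Y,\cO_Y)\qquad\text{and}\qquad\Ext^{d-2}_V(\cJ,\omega)=0\,.$$
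Let $\kappa_i\in\Ext^{d-1}_{U_i}(\cJ,\omega)$ correspond to the function $1$. Define $M_i$ by a triangle
$$T^{d-2}\omega\to M_i\to\cJ\xto{\kappa_i}T^{d-1}\omega\,.$$
If $V\subset U_i\cap U_j$, then $\kappa_i=\kappa_j$ over $V$. So there is an isomorphism $M_j\isoto M_i$ over $V$ which is compatible with the identities of $\omega$ and $\cJ$. It is unique. Indeed, the difference of two such isomorphisms factors through a morphism $\cJ\to M_i$ which is zero on the cohomology sheaf $\mathcal{H}^0$, and such a morphism comes from $\Ext_V^{d-2}(\cJ,\omega)=0$. Uniqueness implies the cocycle relation, so we have a gluing datum~$M$.
\end{Cons}

\begin{Thm}[Failure of gluing]\label{fail-thm}
The datum $M$ can be glued over the union of any $n-1$ of the $U_i$, but its obstruction $o_{n-3}$ is defined and takes only non-zero values. In particular $M$ has no gluing. If $P$ is a line, there is no $a\in\Dperf(X)$ with $a|_{U_i}\simeq M_i$ for all $i$.
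\end{Thm}

\begin{proof}
Let $V$ be a union of $d$ of the $U_i$. The \v Cech complex of these $d$ subsets shows that $H^d(V,\omega)=0$. By~\eqref{ext-eq}, the function $1$ lifts to a morphism $\cJ\to T^{d-1}\omega$ over $V$. Its fiber is a gluing over $V$, by the uniqueness statement in Construction~\ref{ex-cons}.

\smallbreak
\textit{Claim}: Every class in $\Ext^{d-1}_X(\cJ,\omega)$ is locally zero.

By~\eqref{ext-eq}, it suffices to show that $\Ext^d_X(\cO_Y,\omega)\to H^d(X,\omega)$ is injective. Let $e=\dim P$ and let $\omega_P$ denote the canonical bundle of $P$ and its pull-backs. The canonical bundle of $X$ is $\omega\otimes\omega_P$. So our map is Serre dual to the restriction $H^e(X,\omega_P)\to H^e(Y,\omega_P)$. This is an isomorphism, since pull-back identifies both groups with $H^e(P,\omega_P)$. The Claim follows.

A gluing $a$ of $M$ would have exactly two non-zero cohomology sheaves, namely $\mathcal{H}^0\simeq\cJ$ and $\mathcal{H}^{2-d}\simeq\omega$. By the Claim, its truncation triangle would split over each $U_i$. But $\kappa_i\neq0$ when $U_i$ meets $Y$. So there is no gluing, and $A_{n-2}(M)$ is empty by Theorem~\ref{obj-thm}.

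On the other hand, $A_{n-3}(M)$ is not empty. For $d=3$ this is Theorem~\ref{obj-thm}\,(a). In general, let $0<r<d-2$ and let $V$ be an intersection of some of the $U_i$. By the defining triangles, $\Mor_V(T^rM,M)$ is built from subquotients of negative Ext groups of sheaves and of $\Ext_V^{d-2-r}(\cJ,\omega)$. All of these vanish, the last one by~\eqref{ext-eq}. So $A_{d-2}(M)=A_{n-3}(M)$ is a single point, on which $o_{n-3}$ must be non-zero.

\smallbreak
Now let $P$ be a line and suppose only that $a|_{U_i}\simeq M_i$ for all $i$. The double dual $L$ of $\mathcal{H}^0(a)$ is a line bundle which is trivial on each $U_i$, and $\mathcal{H}^0(a)=\cJ\otimes L$. Twisting by $L^{-1}$, we may assume $\mathcal{H}^0(a)=\cJ$. The line bundle $\mathcal{H}^{2-d}(a)$ is trivial on each $U_i$ as well, hence is isomorphic to some $\cO(m)$. The truncation triangle of $a$ defines a global section of
$$\mathcal{E}xt^{d-1}(\cJ,\cO(m))\cong\cO_Y(m+d+1)\,.$$
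Over $U_i$ this section is a generator, because $\kappa_i$ is one. As $Y\cong\bbP^1$, it follows that $m=-d-1$. So $\mathcal{H}^{2-d}(a)\simeq\omega$, and we contradict the Claim again.
\end{proof}

\begin{Prop}\label{nonunique-prop}
For $d\geq2$ and the standard covering of $\bbP^d$, there are non-isomorphic perfect complexes with isomorphic gluing data.
\end{Prop}

\begin{proof}
Let $\omega=\cO(-d-1)$. Choose $0\neq\kappa\in H^d(\bbP^d,\omega)$ and a triangle
$$T^{d-1}\omega\to a\to\cO\xto{\kappa}T^d\omega\,.$$
Over an affine open $V$ we have $H^d(V,\omega)=H^{d-1}(V,\omega)=0$, so $a\to\cO$ has a unique section there. These sections give $\bar a\cong\bar b$ for $b=\cO\oplus T^{d-1}\omega$. But $a\not\simeq b$, since the truncation triangle of $a$ does not split.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCSS} K.~Aoki, T.~Barthel, A.~Chedalavada, T.~Schlank and G.~Stevenson. Higher Zariski geometry. arXiv:2508.11621, 2025.

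\bibitem{B05} P.~Balmer. The spectrum of prime ideals in tensor triangulated categories. \emph{J. Reine Angew. Math.}, 588, 2005.

\bibitem{B07} P.~Balmer. Supports and filtrations in algebraic geometry and modular representation theory. \emph{Amer. J. Math.}, 129, 2007.

\bibitem{B10} P.~Balmer. Picard groups in triangular geometry and applications to modular representation theory. \emph{Trans. Amer. Math. Soc.}, 362, 2010.

\bibitem{BF} P.~Balmer and G.~Favi. Gluing in tensor triangular geometry. arXiv:math/0605094, 2006. Published as: Gluing techniques in triangular geometry. \emph{Q. J. Math.}, 58, 2007.

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne. Faisceaux pervers. \emph{Ast\'erisque}, 100, 1982.

\bibitem{BIK} D.~Benson, S.~B. Iyengar and H.~Krause. A local-global principle for small triangulated categories. arXiv:1305.1668.

\bibitem{BKS} D.~Benson, H.~Krause and S.~Schwede. Realizability of modules over Tate cohomology. \emph{Trans. Amer. Math. Soc.}, 356, 2004.

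\bibitem{Bie} G.~Biedermann. Interpolation categories for homology theories. arXiv:math/0412388.

\bibitem{Bu} D.~A. Buchsbaum. Satellites and universal functors. \emph{Ann. of Math.}, 71, 1960.

\bibitem{Ch} J.~D. Christensen. Ideals in triangulated categories: phantoms, ghosts and skeleta. \emph{Adv. Math.}, 136, 1998.

\bibitem{GH} P.~Griffiths and J.~Harris. Residues and zero-cycles on algebraic varieties. \emph{Ann. of Math.}, 108, 1978.

\bibitem{May} J.~P. May. The additivity of traces in triangulated categories. \emph{Adv. Math.}, 163, 2001.

\bibitem{MR} F.~Muro and O.~Ravent\'os. Transfinite Adams representability. arXiv:1304.3599.

\bibitem{MSS} F.~Muro, S.~Schwede and N.~Strickland. Triangulated categories without models. \emph{Invent. Math.}, 170, 2007.

\bibitem{Ro} R.~Rouquier. Dimensions of triangulated categories. \emph{J. K-Theory}, 1, 2008.

\bibitem{TT} R.~W. Thomason and T.~Trobaugh. Higher algebraic $K$-theory of schemes and of derived categories. In \emph{The Grothendieck Festschrift, Vol.~III}. Birkh\"auser, 1990.

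\end{thebibliography}

\end{document}
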